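# Joint ergodicity of fractional powers of primes by a one-sided comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Frantzikinakis's theorem that linearly independent fractional polynomials are jointly ergodic along the primes. We show by elementary means that a squared multiple correlation which is small on average over the integers is also small on average over the primes. Because the quantity being averaged is nonnegative, the primes can be replaced by Selberg's sieve, and integer parts cost only a constant factor.

## 1. Introduction

A *system* $(X,\mu,T)$ is a probability space with an invertible measure-preserving map, and $Tf=f\circ T$. A *fractional polynomial* is a finite real linear combination of powers $t^\gamma$ with $\gamma>0$ and $\gamma\notin\mathbb Z$. We write $\mathbb E_{n\le N}$ and $\mathbb E_{p\le N}$ for averages over the positive integers and the primes up to $N$, and $e(t)=e^{2\pi it}$. For a vector $v$, the integer part $\lfloor v\rfloor$ is taken coordinatewise, and $|v|$ is the maximum norm.

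**Theorem A** (Frantzikinakis [7, Theorem 1.1]). *Let $a_1,\dots,a_\ell$ be linearly independent fractional polynomials. For every ergodic system and all $f_1,\dots,f_\ell\in L^\infty(\mu)$,*
$$
A_N:=\mathbb E_{p\le N}\prod_{i=1}^\ell T^{\lfloor a_i(p)\rfloor}f_i\ \longrightarrow\ \prod_{i=1}^\ell\int f_i\,d\mu\qquad\text{in }L^2(\mu).
$$

### Previous proofs

I know of two proofs.

The original proof [7] combines a joint ergodicity criterion [8] and an equidistribution theorem [2] with a seminorm estimate along the primes, which occupies most of that paper. The von Mangoldt weight is carried through a PET induction on fractional polynomials with growing parameters. It is then removed using bounds for prime tuples and moments of singular series. What remains is reduced to polynomial averages in several variables, which are treated by adapting Leibman's argument [15].

Koutsogiannis and Tsinas [14] deduce Theorem A, and much more, from the corresponding result for the integers. They prove an asymptotic equality between prime and integer averages. This rests on the deep theorem of Matomäki, Shao, Tao and Teräväinen [16] on Gowers uniformity of the primes in short intervals. It also needs quantitative equidistribution of Taylor polynomials to control the integer parts.

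### What is new

We show that an inequality suffices in place of an asymptotic equality, and that this inequality has a short elementary proof.

**Theorem B.** *Let $a=(a_1,\dots,a_\ell):[1,\infty)\to\mathbb R^\ell$. Suppose that, for some $d\ge1$, the derivative $a^{(d+1)}(t)$ exists and is $O(1/t)$ for large $t$. For every $\varepsilon>0$ there are $C$ and $N_0$ with the following property. Given any system and any $1$-bounded functions $f_0,\dots,f_\ell$, put*
$$
\Phi(v)=\Big|\int f_0\prod_{i=1}^\ell T^{v_i}f_i\,d\mu\Big|^2\qquad(v\in\mathbb Z^\ell).
$$
*Then for all $N\ge N_0$,*
$$
\mathbb E_{p\le N}\,\Phi(\lfloor a(p)\rfloor)\le\varepsilon+C\sum_{k\in\mathbb Z^\ell,\ |k|\le4}\mathbb E_{n\le N}\,\Phi(\lfloor a(n)\rfloor+k).
$$

Fractional polynomials satisfy the hypothesis. We prove Theorem B from scratch in §§2–4. The only fact used there about the distribution of primes is Chebyshev's bound $\pi(N)\gg N/\log N$. In §5 we deduce Theorem A using two results that predate it.

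**Fact 1** (the integer case; [4, Corollary B1], [8, Theorem 1.8]). *Let $a_1,\dots,a_\ell$ be linearly independent fractional polynomials. For every system on a standard probability space and all bounded $f_i$,*
$$
\mathbb E_{n\le N}\prod_i T^{\lfloor a_i(n)\rfloor}f_i\to\prod_i\mathbb E(f_i\mid\mathcal I)\quad\text{in }L^2,
$$
*where $\mathcal I$ is the invariant $\sigma$-algebra.* The general case follows from the ergodic case by ergodic decomposition.

**Fact 2** ([2, Theorem 2.1]). *If $b$ is a nonzero fractional polynomial, then $b(p)$ is equidistributed modulo $1$ as $p$ runs through the primes.*

The proof needs no parameter-dependent fractional polynomials, prime tuple bounds, moments of singular series or multivariable polynomial averages. Nor does it need the $W$-trick, a dense model theorem or any uniformity theorem for the primes.

Fact 1 is not used in [7]. To show that quoting it conceals no work, the appendix replaces it by the criterion that [7] does quote, at the cost of about a page. That version of the proof quotes strictly less than [7]. A reader who accepts Fact 1 can skip the appendix.

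### Sources of the ideas

Lemma 1 is a variant of [9, Lemma 3.5], proved by Bergelson's PET induction [1]. Taylor expansion on short intervals and the suspension flow are used in [14]. Lemma 2 is a form of the pseudorandomness of sieve weights established by Green and Tao [12]. We derive it from the expansion of Selberg's sieve in Ramanujan sums [17, 11]; see [10] for related Gowers norm estimates. Sieve majorants were used to prove vanishing results along the primes for polynomial iterates by Wooley and Ziegler [20], and for linear iterates, via the dense model theorem, by Tao and Teräväinen [18, §4].

## 2. Polynomial averages with a weight

Fix $H\in\mathbb N$. A *block* is a set of $H$ consecutive integers. For $w:\mathbb Z\to\mathbb R$ supported in a block, define the Gowers norms by
$$
\|w\|_{U^s}^{2^s}=\frac1{H^{s+1}}\sum_{n\in\mathbb Z,\ h\in\mathbb Z^s}\ \prod_{\omega\in\{0,1\}^s}w(n+\omega\cdot h).
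$$
Put $\Delta_hw(n)=w(n)w(n+h)$. Then $\|w\|_{U^1}=|H^{-1}\sum_n w(n)|$ and $\|w\|_{U^{s+1}}^{2^{s+1}}=H^{-1}\sum_{|h|<H}\|\Delta_hw\|_{U^s}^{2^s}$. By Hölder's inequality,
$$
\frac1H\sum_{|h|<H}\|\Delta_hw\|_{U^s}\le2\|w\|_{U^{s+1}}^2.\tag{1}
$$

**Lemma 1.** *For all $d,m$ there is $s=s(d,m)$ with the following property. Let $(S^t)_{t\in\mathbb R}$ be a measure-preserving flow on a probability space. Let $F_1,\dots,F_m$ be $1$-bounded functions and $P_1,\dots,P_m$ real polynomials of degree at most $d$. For every $H$ and every $w$ supported in a block,*
$$
\Big\|\frac1H\sum_nw(n)\prod_{i=1}^mS^{P_i(n)}F_i\Big\|_2\le2\|w\|_{U^s}.
$$

*Proof.* Call the left side $\Sigma$. The *type* of the family is $\tau=(\tau_d,\dots,\tau_1)$, where $\tau_j$ is the number of distinct leading coefficients among its members of degree $j$. Types are well ordered lexicographically. We prove by induction on $\tau$, for all $m$ at once, that the bound holds whenever $s$ is large in terms of $\tau$ and $m$.

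If every $P_i$ is constant, then $\Sigma\le\|w\|_{U^1}$. Since $\|w\|_{U^1}^2\le H^{-1}\sum_h\|\Delta_hw\|_{U^1}$, induction on $s$ using (1) gives $\|w\|_{U^1}\le2\|w\|_{U^s}$ for all $s$.

Otherwise, discard the factors with constant $P_i$. This does not decrease $\Sigma$. Let $P$ be a remaining polynomial of least degree. Expanding the square and using invariance under $S^{-P(n)}$ gives
$$
\Sigma^2\le\frac1H\sum_{|h|<H}\Big\|\frac1H\sum_n\Delta_hw(n)\prod_iS^{P_i(n+h)-P(n)}F_i\cdot S^{P_i(n)-P(n)}\overline{F_i}\Big\|_2 .
$$
For each $h$ the new family has smaller type: $\tau_j$ is unchanged for $j>\deg P$, and $\tau_{\deg P}$ drops by one. The family has at most $2m$ members, so only finitely many types can occur. For all $s$ large in terms of $\tau$ and $m$, the induction hypothesis and (1) therefore give
$$
\Sigma^2\le\frac2H\sum_{|h|<H}\|\Delta_hw\|_{U^s}\le4\|w\|_{U^{s+1}}^2.\qquad\square
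$$

## 3. The sieve

Let $1_{\mathbb P}$ be the indicator function of the primes.

**Lemma 2.** *For all $s\ge1$ and $\varepsilon>0$ there is $K>0$ such that, for every large $H$, some $w:\mathbb Z\to\mathbb R$ satisfies*
$$
(\log H)\,1_{\mathbb P}(n)\le K+w(n)\ \text{ for all }n>H,\qquad\|w1_I\|_{U^s}\le\varepsilon\ \text{ for every block }I.
$$

*Proof.* Put $R=H^{1/2^{s+4}}$. By rescaling, it suffices to prove the lemma with $\log R$ in place of $\log H$. The letters $q$ and $r$, with or without subscripts, denote squarefree positive integers.

*The majorant.* For a prime $p$, let $\psi_p(n)=-1$ if $p\mid n$ and $\psi_p(n)=1/(p-1)$ otherwise. Then $|\psi_p|\le1$, the mean of $\psi_p$ is $0$, the mean of $|\psi_p|$ is $2/p$, and
$$
\psi_p^2=\frac1{p-1}-\frac{p-2}{p-1}\,\psi_p.\tag{2}
$$
Put
$$
\psi_q=\prod_{p\mid q}\psi_p,\qquad G=\sum_{q\le R}\frac1{\varphi(q)},\qquad\nu=\frac1G\Big(\sum_{q\le R}\psi_q\Big)^2 .
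$$
Since $1/\varphi(q)$ is the sum of $1/n$ over all $n$ with the same prime factors as $q$, we have $G\ge\log R$. Thus $\nu\ge0$ everywhere, and $\nu(n)=G\ge\log R$ for every prime $n>R$.

By (2), the product $\psi_{q_1}\psi_{q_2}$ is a linear combination of the functions $\psi_{\operatorname{lcm}(q_1,q_2)/r}$ with $r\mid\gcd(q_1,q_2)$. The coefficient indexed by $r$ has absolute value at most $1/\varphi(r)$. Given $q$ and $r$, at most $\rho(q):=\prod_{p\mid q}3$ pairs $(q_1,q_2)$ satisfy $\operatorname{lcm}(q_1/r,q_2/r)=q$. Summing over $r\le R$ cancels the factor $1/G$, so
$$
\nu=\sum_{q\le R^2}\theta_q\psi_q,\qquad|\theta_q|\le\rho(q).
$$
For a number $Q=Q(s,\varepsilon)$ chosen below, set
$$
K=\sum_{q\le Q}\rho(q),\qquad w=\sum_{Q<q\le R^2}\theta_q\psi_q .
$$
Then $\nu\le K+w$, which gives the first assertion.

*Means over a period.* For a tuple $\mathbf q=(q_\omega)_{\omega\in\{0,1\}^s}$, let $\rho(\mathbf q)=\prod_\omega\rho(q_\omega)$, and let $\beta(\mathbf q)$ be the mean of the periodic function
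$$
\Psi_{\mathbf q}(n,h)=\prod_\omega\psi_{q_\omega}(n+\omega\cdot h)\quad\text{on }\mathbb Z^{s+1}.
$$
By the Chinese remainder theorem, $\beta(\mathbf q)=\prod_p\beta_p(\{\omega:p\mid q_\omega\})$, where $\beta_p(\Omega)$ is the mean of $\prod_{\omega\in\Omega}\psi_p(n+\omega\cdot h)$.

We have $\beta_p(\emptyset)=1$, and $\beta_p(\Omega)=0$ if $|\Omega|=1$. Any two of the forms $n+\omega\cdot h$ are linearly independent modulo $p$, so $|\beta_p(\Omega)|\le(2/p)^2$ if $|\Omega|\ge2$. Hence
$$
\sum_{\mathbf q}\rho(\mathbf q)|\beta(\mathbf q)|=\prod_p\sum_\Omega3^{|\Omega|}|\beta_p(\Omega)|=\prod_p\big(1+O_s(p^{-2})\big)<\infty .
$$
Choose $Q$ so that the tuples with all $q_\omega>Q$ contribute at most $\varepsilon^{2^s}/2$ to this series. This choice does not depend on $H$.

*Sums over a block.* Let $D$ be the set of $(n,h)\in\mathbb Z^{s+1}$ with $n+\omega\cdot h\in I$ for all $\omega$. It has at most $H^{s+1}$ points. Given $\mathbf q$ with all $q_\omega\le R^2$, tile $\mathbb Z^{s+1}$ by cubes of side $L=\prod_\omega q_\omega\le R^{2^{s+1}}$. On each cube $\Psi_{\mathbf q}$ has mean $\beta(\mathbf q)$.

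If a point of $D$ lies in a cube not contained in $D$, then some $n+\omega\cdot h$ is within $(s+1)L$ of an end of $I$. Since $|h|<H$ on $D$, there are $O_s(LH^s)$ such points. Therefore
$$
H^{-s-1}\Big|\sum_D\Psi_{\mathbf q}\Big|\le|\beta(\mathbf q)|+O_s\big(R^{2^{s+1}}/H\big).
$$
Now expand $w$ in the definition of the Gowers norm. Since $\rho(q)\le q^2$, we have $\sum_{q\le R^2}\rho(q)\le R^6$, and so
$$
\|w1_I\|_{U^s}^{2^s}\le\tfrac12\varepsilon^{2^s}+O_s\big(R^{6\cdot2^s}R^{2^{s+1}}/H\big)=\tfrac12\varepsilon^{2^s}+O_s(H^{-1/2}).
$$
This proves the second assertion for large $H$. $\square$

## 4. Proof of Theorem B

For $v\in\mathbb R^\ell$, define
$$
\widetilde\Phi(v)=\sum_{|k|\le2}\int_0^1\Phi\big(\lfloor v+(y,\dots,y)\rfloor+k\big)\,dy,
$$
where $k$ runs over $\mathbb Z^\ell$. If $|u-v|\le1$ and $0\le y<1$, then $\lfloor v_i+y\rfloor$ and $\lfloor u_i\rfloor$ differ by at most $2$. Since $\Phi\ge0$, it follows that
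$$
\Phi(\lfloor u\rfloor)\le\widetilde\Phi(v)\le\sum_{|k|\le4}\Phi(\lfloor u\rfloor+k)\qquad\text{whenever }|u-v|\le1.\tag{3}
$$

On $X\times X\times[0,1)$ with the product measure, consider the measure-preserving flow and the functions
$$
S^t(x,x',y)=\big(T^{\lfloor y+t\rfloor}x,\ T^{\lfloor y+t\rfloor}x',\ \{y+t\}\big),\qquad F_i(x,x',y)=f_i(x)\overline{f_i(x')}.
$$
By Fubini's theorem,
$$
\widetilde\Phi(v)=\sum_{|k|\le2}\int F_0\prod_{i=1}^\ell S^{v_i+k_i}F_i.\tag{4}
$$

Let $N$ be large and put $H=\lfloor N^{1/(2d+4)}\rfloor$. Take $s=s(d,\ell)$ from Lemma 1, and then $K$ and $w$ from Lemma 2. Cover all but at most $2\sqrt N$ of the integers in $[1,N]$ by disjoint blocks $I\subset(\sqrt N,N]$.

Fix such a block, and let $P=(P_1,\dots,P_\ell)$ be the Taylor polynomial of $a$ of degree $d$ at its left end. For $n\in I$ we have $|a(n)-P(n)|\ll H^{d+1}/\sqrt N\le1/H$. So (3) applies with $u=a(n)$ and $v=P(n)$, and
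$$
\begin{aligned}
\log H\sum_{p\in I}\Phi(\lfloor a(p)\rfloor)&\le\sum_{n\in I}\big(K+w(n)\big)\widetilde\Phi(P(n))\\
&\le K\sum_{n\in I}\sum_{|k|\le4}\Phi(\lfloor a(n)\rfloor+k)+2\cdot5^\ell\varepsilon H .
\end{aligned}
$$
The first line uses the lower bound in (3) and Lemma 2. In the second line, the term with $K$ is estimated by the upper bound in (3). The term with $w$ is estimated by (4) and Lemma 1, applied to the weight $w1_I$ and the polynomials $P_i+k_i$.

Sum over the blocks and divide by $\pi(N)\log H$, which is $\gg_dN$ by Chebyshev's bound. This gives
$$
\mathbb E_{p\le N}\Phi(\lfloor a(p)\rfloor)\ll_{d,\ell}\frac{\log N}{\sqrt N}+\varepsilon+K\sum_{|k|\le4}\mathbb E_{n\le N}\Phi(\lfloor a(n)\rfloor+k).
$$
The implied constant does not depend on $\varepsilon$, and no constant or threshold depends on the system or the functions. The theorem follows. $\square$

## 5. Proof of Theorem A

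We may assume that the $f_i$ are $1$-bounded. Passing to the image of the system under $x\mapsto(f_i(T^nx))_{i,n}$, we may also assume that the probability space is standard.

**Step 1: some $f_j$ is orthogonal to all eigenfunctions.** The spectral measure of $f_j$ has no atoms, so $\mathbb E_{n\le N}|\langle T^nf_j,f_j\rangle|^2\to0$ by Wiener's lemma. By the mean ergodic theorem, this says that $f_j\otimes\overline{f_j}$ is orthogonal to all $T\times T$-invariant functions. Fact 1, applied to $T\times T$, gives for each $k\in\mathbb Z^\ell$
$$
\sup_{|f_0|\le1}\mathbb E_{n\le N}\Phi(\lfloor a(n)\rfloor+k)\le\Big\|\mathbb E_{n\le N}\prod_{i=1}^\ell(T\times T)^{\lfloor a_i(n)\rfloor+k_i}(f_i\otimes\overline{f_i})\Big\|_2\to0 .
$$
Theorem B is uniform in $f_0$, so we may apply it with $f_0=\overline{A_N}$. By the Cauchy–Schwarz inequality,
$$
\|A_N\|_2^4\le\mathbb E_{p\le N}\Phi(\lfloor a(p)\rfloor)\to0.\tag{5}
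$$
Since $\int f_j\,d\mu=0$, this is the required limit.

**Step 2: all the $f_i$ are eigenfunctions.** Say $Tf_i=e(\xi_i)f_i$ with $\xi\in[0,1)^\ell$. If $\xi=0$, the $f_i$ are constant and there is nothing to prove. Otherwise some $f_i$ has integral zero, and it suffices to show that
$$
\mathbb E_{p\le N}\,e(\xi\cdot\lfloor a(p)\rfloor)\to0\qquad\text{for all }\xi\in[0,1)^\ell\setminus\{0\}.\tag{6}
$$

By Fact 2 and linear independence, $\mathbb E_{p\le N}e(\eta\cdot a(p))\to0$ for every nonzero $\eta\in\mathbb R^\ell$. In particular, $a(p)$ is equidistributed in $\mathbb R^\ell/\mathbb Z^\ell$.

Write $e(\xi\cdot\lfloor v\rfloor)=e(\xi\cdot v)g(v)$, where $g(v)=e(-\xi\cdot\{v\})$ is Riemann integrable on this torus. Replacing $g$ by a trigonometric polynomial $g_1$ changes the average in (6) by at most $\|g-g_1\|_1+o(1)$, and $\|g-g_1\|_1$ can be made arbitrarily small. After the replacement the average tends to $0$, because $\xi+k\ne0$ for every $k\in\mathbb Z^\ell$. This proves (6).

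**Step 3: the general case.** Conditional expectation onto the Kronecker factor splits each $f_i$ into two bounded functions. One is orthogonal to all eigenfunctions. The other is an $L^2$-limit of finite sums of eigenfunctions, which are bounded by ergodicity. Both sides of Theorem A are multilinear. They are also $L^2$-continuous in each $f_i$, uniformly in $N$, when the other functions are fixed and bounded. So Steps 1 and 2 imply the theorem, on approximating one function at a time. $\square$

**Remark.** Every Hardy field function of polynomial growth satisfies the hypothesis of Theorem B. If Facts 1 and 2 are replaced by their Hardy field versions [19, 3], the same argument gives the joint ergodicity theorem of [14] without using [16]. It does not give the results of [14] on limits for linearly dependent iterates.

## Appendix. Doing without Fact 1

In this appendix the system is ergodic and all functions are $1$-bounded. The Host–Kra seminorms [13] are defined by
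$$
[\![f]\!]_1=\Big|\int f\,d\mu\Big|,\qquad[\![f]\!]_{s+1}^{2^{s+1}}=\lim_{H\to\infty}\mathbb E_{h\le H}[\![\bar f\cdot T^hf]\!]_s^{2^s}.
$$
They increase with $s$ and are invariant under $T$ and conjugation. The criterion quoted in [7] is the following.

**Fact 3** ([8, Theorem 1.1]). *Let $b_1,\dots,b_\ell$ be integer sequences. Suppose that*

1. *for some $s$, the averages $\mathbb E_{n\le N}\prod_iT^{b_i(n)}f_i$ tend to $0$ in $L^2$ whenever some $[\![f_j]\!]_s=0$;*
2. *$\mathbb E_{n\le N}e(\sum_i\xi_ib_i(n))\to0$ for every nonzero $\xi\in[0,1)^\ell$.*

*Then, for all $f_1,\dots,f_\ell$, the averages in condition 1 tend to $\prod_i\int f_i\,d\mu$ in $L^2$.*

For a finite set $B$ of real functions, put
$$
M(f;B)=\limsup_{N\to\infty}\ \sup_{|g_b|\le1}\ \mathbb E_{n\le N}\Big|\int f\prod_{b\in B}T^{\lfloor b(n)\rfloor}g_b\,d\mu\Big|.
$$
Bounded integer errors in the exponents cost only a constant factor: sum over their possible values and absorb these into the $g_b$. We use this freely.

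The next statement involves no primes. It is a version of [6, Theorem 2.9], and the proof uses the standard method of that paper and [5].

**Proposition 3.** *For every finite set $B$ of nonzero fractional polynomials there is $s$ such that $[\![f]\!]_s=0$ implies $M(f;B)=0$.*

To deduce Theorem A, put $a_0=0$ and apply the proposition to $f=f_j$ and $B=\{a_i-a_j:0\le i\le\ell,\ i\ne j\}$. If $[\![f_j]\!]_s=0$, composing with $T^{-\lfloor a_j(n)\rfloor-k_j}$ shows that $\sup_{f_0}\mathbb E_{n\le N}\Phi(\lfloor a(n)\rfloor+k)\to0$ for each $k$. Theorem B then gives (5), which is the seminorm estimate [7, Theorem 1.4]. Together with (6), this verifies both conditions of Fact 3 for $b_i(n)=\lfloor a_i(p_n)\rfloor$, where $p_n$ is the $n$th prime.

*Proof of Proposition 3.* Fix $c\in B$ and write $\delta=\lfloor c(n+h)\rfloor-\lfloor c(n)\rfloor$. For suitable $|z_n|=1$, the average defining $M(f;B)$ is at most $\|\mathbb E_{n\le N}u_n\|_2$, where
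$$
u_n=z_nT^{-\lfloor c(n)\rfloor}\Big(f\prod_{b\ne c}T^{\lfloor b(n)\rfloor}g_b\Big).
$$
Van der Corput's inequality states that
$$
\|\mathbb E_{n\le N}u_n\|_2^2\le2\,\mathbb E_{h\le H}\mathbb E_{n\le N}|\langle u_n,u_{n+h}\rangle|+O(1/H+H/N).
$$
Hence $M(f;B)^2\le2\limsup_{H\to\infty}\mathbb E_{h\le H}M_h$, where
$$
M_h=\limsup_{N\to\infty}\sup_{|g_b|\le1}\mathbb E_{n\le N}\Big|\int f\cdot T^{-\delta}\bar f\ \prod_{b\ne c}T^{\lfloor b(n)\rfloor}g_b\cdot T^{\lfloor b(n+h)\rfloor-\delta}\bar g_b\,d\mu\Big|.\tag{7}
$$

*Exponents at most one.* Suppose first that $B$ consists of nonzero combinations of powers with exponents in $(0,1]$. We show by induction on $|B|$ that
$$
M(f;B)\ll_B[\![f]\!]_{|B|+1}.\tag{8}
$$
The case $B=\emptyset$ is trivial. Otherwise choose $c\in B$ whose leading term $\pm\kappa t^\gamma$, with $\kappa>0$, has the largest exponent. Write $b(t)=b^*(\kappa t^\gamma)$ for each $b\in B$. The functions $b^*$ again have exponents in $(0,1]$, so $b(n)=b^*(\lfloor\kappa n^\gamma\rfloor)+O(1)$. For $n\le N$, the sequence $\lfloor\kappa n^\gamma\rfloor$ takes each value $O(N^{1-\gamma})$ times. Thus $M(f;B)\ll_BM(f;\{b^*:b\in B\})$, and we may assume that $c$ has leading term $\pm t$.

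For fixed $h$, each difference $b(n+h)-b(n)$ converges as $n\to\infty$. So for large $n$, each $\lfloor b(n+h)\rfloor-\lfloor b(n)\rfloor$ takes at most three values, and $\delta=\pm(h+j)$ with $|j|\le1$. Once these values are fixed, the two factors belonging to each $b$ in (7) merge into one. The induction hypothesis for $B\setminus\{c\}$ gives
$$
M_h\ll_B\sum_{|j|\le1}[\![\bar f\cdot T^{h+j}f]\!]_{|B|}.
$$
Averaging over $h$ and applying Hölder's inequality proves (8).

*The general case.* The *level* of a nonzero fractional polynomial is the integer part $j$ of its largest exponent. Its *head* is the sum of its terms with exponents in $(j,j+1)$. Fix a bound $d$ for the levels. The *type* of a finite set of nonzero fractional polynomials is $(\tau_d,\dots,\tau_0)$, where $\tau_j$ counts the distinct heads of level $j$. As in Lemma 1, the type decreases if we subtract a member of least level from every member and delete $0$.

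For fixed $h\ge1$, binomial expansion gives $b(t+h)=b(t)+D_hb(t)+o(1)$, where $D_hb$ is a fractional polynomial depending linearly on $b$. If $b$ has level $0$, then $D_hb=0$. Otherwise $D_hb$ has the same leading term as $hb'$, and so has lower level than $b$.

Let $c\in B$ have maximal level. To the pair $(B,c)$ attach the set
$$
E=\{b-c:\ b\in B\cup\{0\},\ b\ne c\}.
$$
We prove the proposition by induction on the type of $E$, with $s$ depending only on this type and on $|B|$. If $c$ has level $0$, use (8). Otherwise (7) gives $M_h\ll_B M(f;B_h)$, where
$$
B_h=(B\setminus\{c\})\cup\{b+D_h(b-c):\ b\in B\cup\{0\},\ b\ne c\}.
$$

We have $0\notin B_h$ for all but finitely many $h$. Indeed, if $b-c$ has level $0$, then $b\ne0$ and $b+D_h(b-c)=b$. If $b-c$ has positive level, then $D_h(b-c)$ is different for different $h$.

Fix $h$ with $0\notin B_h$. The set
$$
E^*=(B_h\cup\{0\})-c=E\cup\{u+D_hu:u\in E\}
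$$
has the same heads as $E$, hence the same type. There is an element $c_h$ of maximal level in $B_h$ such that $c_h-c$ has least level in $E^*$:

- If all members of $E$ have the level of $c$, take any element of maximal level in $B_h$.
- Otherwise take $c_h\in B\setminus\{c\}$ with $c_h-c$ of least level. This level is below that of $c$, so $c_h$ has the level of $c$, which is maximal in $B_h$.

The set attached to $(B_h,c_h)$ is $(E^*-(c_h-c))\setminus\{0\}$, which has smaller type than $E$. Since $|B_h|\le2|B|$, the type and size of this set range over a finite list depending only on $d$ and $|B|$. By induction there is a single $s$ such that $[\![f]\!]_s=0$ implies $M_h=0$ for all but finitely many $h$. Hence $M(f;B)=0$. $\square$
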